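\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\n}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Surface-localized eigenstates in convex domains]{Surface-localized transmission eigenstates in strictly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

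\begin{document}

\begin{abstract}
We prove that exact interior transmission eigenfunctions localize at the boundary of domains without any symmetry. For every smooth strictly convex planar domain and almost every constant refractive index, there are real transmission eigenvalues tending to infinity along which both eigenfunctions are surface-localized. In every dimension, the same holds for almost every parallel body of a smooth strictly convex domain. We also determine the boundary-layer profile of the evanescent eigenfunction. For domains of revolution, convex or not, we obtain exponential localization for every constant index different from one. Earlier proofs for exact eigenfunctions required radial geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$, and let the refractive index $\n\neq1$ be a positive constant. A number $k>0$ is a transmission eigenvalue if the system
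\begin{equation}\label{eq:itp}
\left\{
\begin{array}{ll}
\Delta w+k^2\n^2w=0 &\text{in }\Omega,\\[2pt]
\Delta v+k^2v=0 &\text{in }\Omega,\\[2pt]
w=v,\quad \partial_\nu w=\partial_\nu v &\text{on }\Gamma
\end{array}\right.
\end{equation}
has a solution $(w,v)\neq(0,0)$. There are infinitely many such $k$ \cite{CGH}. We are interested in where the eigenfunctions $w$ and $v$ carry their $L^2$-energy.

Chow, Deng, He, Liu and Wang \cite{CDHLW} found that this energy can concentrate at $\Gamma$, and called such modes surface-localized eigenstates (SLEs). Their main theorem concerns a ball in $\R^2$ or $\R^3$. It gives a sequence of eigenvalues along which $v$ is surface-localized if $\n>1$, and $w$ is if $\n<1$. For other shapes they gave numerical evidence. Deng, Jiang, Liu and Zhang \cite{DJLZ} then showed that in a ball $w$ and $v$ can localize together, and Jiang, Liu, Zhang and Zhang \cite{JLZZ1} treated spherically stratified media. Jiang, Liu, Zhang and Zheng estimated the density of the SLEs in the spectrum, for acoustic \cite{JLZZ2} and for electromagnetic waves \cite{JLZZ3}. All of these theorems assume radial geometry. For smooth non-radial domains in dimension $d\geq3$, Chow, Deng, Liu and Sunkula \cite{CDLS} proved concentration results for \emph{generalized} transmission eigenfunctions, a larger class defined through an approximation of \eqref{eq:itp}. To our knowledge, the existence of surface-localized exact solutions of \eqref{eq:itp} has remained open outside radial geometry, even for an ellipse.

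This article establishes their existence for strictly convex domains, by which we mean that all principal curvatures of $\Gamma$ are positive. Our main results, Theorems~\ref{thm:main} and~\ref{thm:small}, cover two situations:
\begin{itemize}
\item \emph{every} strictly convex $\Omega\subset\R^2$, with almost every $\n$;
\item the parallel bodies $\Omega_t=\{x:\dist(x,\Omega)<t\}$ of any strictly convex $\Omega\subset\R^d$, $d\geq2$, with almost every pair $(\n,t)$.
\end{itemize}
In both there are eigenvalues $k_j\to\infty$ such that $w_j$ and $v_j$ are \emph{both} surface-localized. Moreover, for $\n>1$ the share of the energy of $v_j$ within distance $s/k_j$ of the boundary tends to $1-e^{-2s\sqrt{\n^2-1}}$, whatever the shape. We first prove a much easier result, Theorem~\ref{thm:rot}, for domains of revolution. It has no exceptional indices and contains the existence theorems of \cite{CDHLW,DJLZ}.

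Approximate eigenfunctions of whispering-gallery type are classical for convex domains \cite{KR,Laz}, and Popov and Vodev \cite{PV} constructed them for transparent obstacles. The difficulty is that a quasimode need not resemble any true mode \cite{Arn}. Hassell \cite{Has} and Gomes and Hassell \cite{GH} dealt with this in other problems by varying a parameter, and obtained eigenfunctions with a positive part of their mass on a prescribed set. We borrow the idea of varying a parameter. To capture all of the mass, we combine it with an extremal property of whispering-gallery waves. For almost all parameters we find an exact eigenfunction for which $k\|v\|^2/\|w\|^2$ is asymptotically the same as for the quasimode. In the plane this value turns out to be the least possible, by the ``DNA inequality'' of Lagarias and Richardson \cite{LR}, and only surface-localized waves attain it. In higher dimensions the parameter $t$ also fixes $\|v\|_{L^2(\Gamma)}/\|w\|$, and the extremal quantity is $k\|v\|^2/\|v\|^2_{L^2(\Gamma)}$.

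Section 2 contains the theorems and their proofs. Section 3 applies them to pseudo surface plasmon modes, and Section 4 records what remains open.

\section{Surface-localized transmission eigenstates}

We begin with the notion of localization, in the sequential form in which it is proved in \cite{CDHLW,DJLZ}. Throughout, $y=\dist(x,\Gamma)$ and $\N_\epsilon=\{x\in\Omega:y<\epsilon\}$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega)$ or $L^2(\Gamma)$, according to where the function is defined.

\begin{defn}
A sequence of nonzero functions $\psi_j\in L^2(\Omega)$ is \emph{surface-localized} if $\|\psi_j\|_{L^2(\N_\epsilon)}/\|\psi_j\|\to1$ for every $\epsilon>0$.
\end{defn}

Until Theorem~\ref{thm:small} we assume $\n>1$, and we put
\[
\rho=\n^{-2},\qquad \beta=\sqrt{1-\rho},\qquad \lambda=k^2\n^2,\qquad h=\lambda^{-1/2}.
\]
We use the usual fourth-order formulation (cf.\ \cite{PS,CGH}). The operator
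\[
T_\lambda=(\Delta+\lambda)(\Delta+\rho\lambda),\qquad\text{with domain }\D=H^4(\Omega)\cap H^2_0(\Omega),
\]
is self-adjoint in $L^2(\Omega)$ and has compact resolvent. With $u\in\D$ and $\lambda>0$ we associate
\begin{equation}\label{eq:vwf}
v=-\frac{(\Delta+\lambda)u}{\beta^2\lambda},\qquad w=u+v,\qquad
f=v|_\Gamma=-\frac{\Delta u|_\Gamma}{\beta^2\lambda}=-\frac{\partial_\nu^2u|_\Gamma}{\beta^2\lambda}.
\end{equation}
If $0\neq u\in\ker T_\lambda$, then $u\in C^\infty(\overline\Omega)$ and $(w,v)$ solves \eqref{eq:itp}. Neither $w$ nor $v$ vanishes identically, by uniqueness for the Cauchy problem. For any unit vector $u\in\D$, integration by parts and the bound $\|\nabla u\|^2\le\|\Delta u\|$ give
\begin{align}
\|v\|^2&=\frac{\lambda-\|\nabla u\|^2}{\beta^2\lambda}+\frac{\ip{T_\lambda u}{u}}{\beta^4\lambda^2},\label{eq:vnorm}\\
\ip{T_\lambda u}{u}&\geq(\|\nabla u\|^2-\lambda)(\|\nabla u\|^2-\rho\lambda).\label{eq:coer}
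\end{align}

\subsection{Rotational geometry and every constant $\n$}

Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane.

\begin{thm}\label{thm:rot}
Let $\Omega$ be invariant under the rotations of this plane, let $R=\sup_\Omega r$, and let $\n>1$. For large integers $m$ there are transmission eigenvalues $k_m\sim m/(\n R)$ and eigenfunctions $(w_m,v_m)$ with the following property. For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $m$,
\[
\|\psi\|_{L^2(\Omega\setminus\N_\epsilon)}\leq e^{-c_\epsilon m}\|\psi\|,\qquad \psi=w_m,\,v_m.
\]
\end{thm}

\begin{proof}
The functions with angular dependence $e^{\ii m\theta}$ form a reducing subspace for $T_\lambda$, on which $\|\nabla u\|\geq m\|u/r\|$. The lowest eigenvalue of $T_\lambda$ in this subspace is continuous in $\lambda$, and it is nonnegative at $\lambda=m^2/R^2$ by \eqref{eq:coer}. Take $R/\n<R_1<R$ and a nonzero rotation-invariant $U\in C_c^\infty(\Omega\cap\{r>R_1\})$. For $\lambda=m^2/R_1^2$ and large $m$,
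\[
\ip{T_\lambda(Ue^{\ii m\theta})}{Ue^{\ii m\theta}}
=m^4\int_\Omega\Big(\frac1{R_1^2}-\frac1{r^2}\Big)\Big(\frac\rho{R_1^2}-\frac1{r^2}\Big)|U|^2\dd x+\OO(m^2)<0.
\]
So the lowest eigenvalue has a first zero $\lambda_m\geq m^2/R^2$. As $R_1$ is arbitrary, $\lambda_m\sim m^2/R^2$. Define $(w_m,v_m)$ from a corresponding eigenvector by \eqref{eq:vwf}.

The decay follows from an Agmon-type estimate. On $\{y\geq\epsilon/2\}$ we have $r\leq R-\epsilon/2$, so there $m^2/r^2-\lambda_m\geq4c^2m^2$ for some $c>0$ and all large $m$. The function $\chi=\exp(cm(y-\epsilon/2)_+)-1$ is Lipschitz, rotation-invariant and compactly supported in $\Omega$. Testing the equation of $\psi$ with $\chi^2\psi$ gives
\[
4c^2m^2\|\chi\psi\|^2\leq\|\nabla(\chi\psi)\|^2-\lambda_m\|\chi\psi\|^2\leq\|\psi\nabla\chi\|^2\leq c^2m^2\|(\chi+1)\psi\|^2.
\]
Hence $\|\chi\psi\|\leq\|\psi\|$, which implies the claim.
\end{proof}

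\subsection{Convex geometry: whispering-gallery quasimodes}

From now on $\Omega$ is strictly convex. In a collar $0\leq y\leq y_0$ we use coordinates $(y,z)$, where $z\in\Gamma$ is the nearest boundary point. There
\[
\Delta=\partial_y^2-H(y,z)\partial_y+\Delta_y,
\]
where $H$ is smooth, $\Delta_y$ is tangential and $\Delta_0=\Delta_\Gamma$. The principal symbol of $-\Delta_y$ at $(z,\zeta)\in T^*\Gamma$ is
\[
|\zeta|_y^2=|\zeta|^2\big(1+2cy+\OO(y^2)\big),
\]
where $c=c(z,\zeta/|\zeta|)>0$ is the normal curvature in the direction $\zeta$. The next lemma adapts the classical Airy boundary-layer construction to \eqref{eq:itp}.

\begin{lem}\label{lem:quasi}
For every $\n>1$ there are $\ell_j\to\infty$ and unit vectors $\tilde u_j\in\D$ such that, with $\tilde v_j,\tilde f_j$ given by \eqref{eq:vwf} at $\lambda=\ell_j$,
\begin{equation}\label{eq:quasi}
\|T_{\ell_j}\tilde u_j\|=\OO(\ell_j^{-\infty}),\qquad \|\tilde f_j\|=\OO(1),\qquad
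2\beta\sqrt{\ell_j}\,\|\tilde v_j\|^2-\|\tilde f_j\|^2\to0.
\end{equation}
If $d=2$, then also $\|\tilde f_j\|^2\to4\pi/(\beta^2|\Gamma|)$.
\end{lem}

\begin{proof}
\emph{Step 1: operator classes.} Let $\Psi^s$ be the class of pseudodifferential operators on $\Gamma$ whose symbols expand in homogeneous terms of degrees $s,s-\frac13,s-\frac23,\dots$. For $\vartheta\in\{\frac23,1\}$, let $\PP^s_\vartheta$ consist of the smooth families $A(y)$, $0\le y\le y_0$, with two properties. First, each $y^p\partial_y^qA(y)$ is bounded in the H\"ormander class of type $(1,0)$ and order $s+\vartheta(q-p)$. Second, in the sense of these bounds the local symbols have expansions
\[
\sum_{i\geq0}|\zeta|^{s-i/3}a_i(z,\zeta/|\zeta|,Y),\qquad Y=|\zeta|^\vartheta y,
\]
with $a_i$ smooth, and Schwartz in $Y\in[0,\infty)$. We call $a_0$ the profile of $A$.

The following rules come from the usual composition and adjoint formulas. Multiplication by $y$ lowers the order by $\vartheta$, and $\partial_y$ raises it by $\vartheta$. Composition with $\Psi^{s'}$ adds $s'$, and commutation with $\Delta_\Gamma$ adds $1$. Asymptotic sums exist. If $A$ is viewed as an operator from $\Gamma$ to the collar, then $A^*A\in\Psi^{2s-\vartheta}$, with principal symbol $|\zeta|^{2s-\vartheta}\int_0^\infty|a_0|^2\dd Y$.

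\emph{Step 2: intertwining.} We construct $W\in\PP^{1/3}_{2/3}$, $V\in\PP^0_1$ and $L=-\Delta_\Gamma+L'$, with $L'\in\Psi^{4/3}$, such that
\begin{align*}
R_1&=\Delta W+WL, & R_2&=\Delta V+\rho VL,\\
R_3&=(W-V)|_{y=0}, & R_4&=\partial_y(W-V)|_{y=0}
\end{align*}
have order $-\infty$. Suppose that $W,V$ have profiles $e,p$ and that $L'$ has principal symbol $l|\zeta|^{4/3}$. Since
\[
R_1=\partial_y^2W+(\Delta_y-\Delta_\Gamma)W+WL'+[\Delta_\Gamma,W]-H\partial_yW,
\]
and the last two terms are of lower order, $R_1\in\PP_{2/3}^{5/3}$ has profile $e''-2cYe+le$. Similarly $R_2\in\PP_1^2$ has profile $p''-\beta^2p$.

Let $l$ be the lowest eigenvalue of $-\partial_Y^2+2cY$ on $(0,\infty)$ with the Dirichlet condition. It is simple. Its positive normalized eigenfunction $e_0$ is a shifted and rescaled Airy function, and multiplying its equation by $e_0'$ and integrating gives $e_0'(0)^2=2c$. We start with this $l$ and with the profiles
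\[
e_0\qquad\text{and}\qquad p_0=-\beta^{-1}e_0'(0)e^{-\beta Y}.
\]
Then $R_1,\dots,R_4$ have orders $\frac53-\frac i3$, $2-\frac i3$, $\frac13-\frac i3$, $1-\frac i3$, with $i=1$.

Suppose these orders hold for some $i\geq1$, with leading coefficients $r_1,\dots,r_4$. We add to $W,V,L$ terms of orders $\frac13-\frac i3$, $-\frac i3$, $\frac43-\frac i3$, with leading coefficients $e_i,p_i,l_i$. All four orders drop by $\frac13$ provided that
\begin{align*}
e_i''-2cYe_i+le_i+l_ie_0&=-r_1, & e_i(0)&=-r_3,\\
p_i''-\beta^2p_i&=-r_2, & p_i'(0)&=e_i'(0)+r_4.
\end{align*}
By the Fredholm alternative, the first line determines $l_i$ and a Schwartz function $e_i\perp e_0$ uniquely. The second line then determines a Schwartz function $p_i$ uniquely. These solutions are smooth in $(z,\zeta/|\zeta|)$. Asymptotic summation yields $W,V,L$.

Finally we add $R_3+yR_4$ to $V$, and multiply $W$ and $V$ by a cutoff in $y$ equal to $1$ near $0$. These changes have order $-\infty$. Now $W,V:C^\infty(\Gamma)\to C^\infty(\overline\Omega)$ have exactly the same Cauchy data, and $R_1,R_2$ are smoothing.

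\emph{Step 3: real frequencies.} Put $G=W^*W-\rho V^*V\in I+\Psi^{-1/3}$. Since the Cauchy data agree, Green's formula gives
\[
\ip{\Delta W\phi}{W\psi}-\ip{W\phi}{\Delta W\psi}=\ip{\Delta V\phi}{V\psi}-\ip{V\phi}{\Delta V\psi}.
\]
Thus $GL-L^*G$ is smoothing. After adding a smoothing operator of finite rank, we may assume that $G$ is positive definite. Replace $L$ by $\frac12(L+G^{-1}L^*G)$, which is again a smoothing change. Then $L$ is elliptic and self-adjoint for the inner product $\ip{G\cdot}{\cdot}$. It has real eigenvalues $\ell_j\to\infty$ and smooth eigenfunctions $\phi_j$ with $\|\phi_j\|=1$. Applying powers of $L$ and interpolating, we get $\|\phi_j\|_{H^s}=\OO(\ell_j^{s/2})$ for every $s\in\R$.

It follows that $\|W\phi_j\|\to1$ and $\|V\phi_j\|\to0$. Also $(\Delta+\ell_j)W\phi_j$ and $(\Delta+\rho\ell_j)V\phi_j$ are $\OO(\ell_j^{-\infty})$ in $C^\infty(\overline\Omega)$. Let $\tilde u_j$ be the normalization of $(W-V)\phi_j$. Up to a factor tending to $1$ and errors $\OO(\ell_j^{-\infty})$, we have $\tilde v_j=V\phi_j$ and $\tilde f_j=V(0)\phi_j$. This proves the first two claims in \eqref{eq:quasi}. The form of $p_0$ shows that
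\[
2\beta V^*V\sqrt{-\Delta_\Gamma}-V(0)^*V(0)\in\Psi^{-1/3}.
\]
The third claim follows, because $\|V^*V\phi_j\|=\OO(\ell_j^{-1/2})$ and
\[
\|(\sqrt{-\Delta_\Gamma}-\sqrt{\ell_j})\phi_j\|\leq\ell_j^{-1/2}\|L'\phi_j\|=\OO(\ell_j^{1/6}).
\]

If $d=2$, then $c$ is the curvature, a function of the arclength $s$, and $V(0)^*V(0)=2c/\beta^2$ modulo $\Psi^{-1/3}$. Choose a periodic function $b$ with $b'=c-2\pi/|\Gamma|$. We have $\ip{G[L,b\partial_s]\phi_j}{\phi_j}=0$, and $G[L,b\partial_s]=2b'L$ modulo $\Psi^{5/3}$. Hence $\ip{b'\phi_j}{\phi_j}\to0$, which gives the last claim.
\end{proof}

\subsection{From quasimodes to exact eigenfunctions}

We now transfer the norms in Lemma~\ref{lem:quasi} to exact eigenfunctions. The parallel bodies $\Omega_t$, $t>0$, are again smooth and strictly convex.

\begin{lem}\label{lem:exact}
{\rm(a)} For almost every $\n>1$ there are $\lambda_j\to\infty$ and unit vectors $u_j\in\ker T_{\lambda_j}$ with $\|v_j\|^2=\OO(h_j)$. If $d=2$, they can be chosen so that
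\begin{equation}\label{eq:plane}
2\beta h_j^{-1}\|v_j\|^2\to\frac{4\pi}{\beta^2|\Gamma|}.
\end{equation}
{\rm(b)} For almost every $(\n,t)\in(1,\infty)\times(0,\infty)$ there are, on $\Omega_t$, numbers $\lambda_j\to\infty$ and unit vectors $u_j\in\ker T_{\lambda_j}$ with $\|v_j\|^2=\OO(h_j)$ and
\begin{equation}\label{eq:parallel}
2\beta h_j^{-1}\|v_j\|^2-\|f_j\|^2\to0.
\end{equation}
\end{lem}

\begin{proof}
We prove (b). For (a), keep the domain fixed and omit all differences and integrals in $t$, together with the boundary integrals in \eqref{eq:compare}.

We may restrict $\rho$ and $t$ to compact intervals $I_1\subset(0,1)$ and $I_2\subset(0,\infty)$. Write
\[
T_\lambda=K_{a,t}+\sigma a^2,\qquad K_{a,t}=\Delta^2+a\Delta,\qquad a=(1+\rho)\lambda,\qquad \sigma=\frac{\rho}{(1+\rho)^2}.
\]
The clamped operator $K_{a,t}$ on $\Omega_t$ does not involve $\rho$. Its form is $q_{a,t}(u)=\|\Delta u\|^2-a\|\nabla u\|^2$. Let $E_1(a,t)\leq E_2(a,t)\leq\cdots$ be its eigenvalues, and put $S_i=E_1+\dots+E_i$, $S_0=0$.

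Let $M$ be a large power of $2$, let $a\in[M/4,8M]$, and put $\varepsilon=M^{-N}$. The constants $C$ below do not depend on $M$ or $N$. We fix $N\geq4$ so large that $M^C\leq\varepsilon^{-1/4}$ for each of them. Since $q_{a,t}(u)\geq\frac12\|\Delta u\|^2-\frac12a^2\|u\|^2$, Weyl's law for the clamped plate gives an integer $J\leq CM^{d/2}$ such that $E_i>1$ for $i>J$ and $|E_i|\leq CM^2$ for $i\leq J$. Elliptic regularity gives
\begin{equation}\label{eq:H4}
\|u\|_{H^4}\leq C(\|K_{a,t}u\|+M^2\|u\|),\qquad u\in\D.
\end{equation}

\emph{Step 1: second differences are small on average.} Let $X$ be a smooth compactly supported vector field equal to $\nabla\dist(\cdot,\Omega)$ near the surfaces $\partial\Omega_t$, $t\in I_2$. Put $\mathcal X=X\cdot\nabla+\frac12\operatorname{div}X$. For small $s$ the flow of $X$ maps $\Omega_t$ onto $\Omega_{t+s}$. So the $L^2$-unitary map $e^{-s\mathcal X}$ takes $H_0^2(\Omega_t)$ onto $H_0^2(\Omega_{t+s})$. For smooth $u\in\D$, a change of variables gives
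\[
q_{a,t+s}(e^{-s\mathcal X}u)=q_{a,t}(u)+s\dot q(u)+\OO(Ms^2\|u\|_{H^2}^2),
\]
with the Hadamard formula
\begin{equation}\label{eq:had}
\dot q(u)=-\int_{\partial\Omega_t}|\Delta u|^2-2\re\ip{K_{a,t}u}{\mathcal Xu}.
\end{equation}
Indeed, the moving boundary contributes $\int_{\partial\Omega_t}|\Delta u|^2$. The variation $-\mathcal Xu$ has Cauchy data $(0,-\Delta u)$, so after integration by parts it contributes $-2\int_{\partial\Omega_t}|\Delta u|^2$ and the last term. As $\re\ip{u}{\mathcal Xu}=0$, we may replace $K_{a,t}$ by $T_\lambda$ in \eqref{eq:had}.

Let $i\le J$, and let $e_1,\dots,e_i$ be orthonormal vectors in the span of the first $J$ eigenfunctions of $K_{a,t}$. Ky Fan's minimum principle and \eqref{eq:H4} yield
\begin{equation}\label{eq:fan}
\begin{aligned}
S_i(a+s,t)&\leq\sum_{m\leq i}\big(q_{a,t}(e_m)-s\|\nabla e_m\|^2\big),\\
S_i(a,t+s)&\leq\sum_{m\leq i}\big(q_{a,t}(e_m)+s\dot q(e_m)\big)+M^Cs^2.
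\end{aligned}
\end{equation}
Set $\delta_a^2S=S(a+\varepsilon,t)+S(a-\varepsilon,t)-2S(a,t)$, and define $\delta_t^2S$ likewise. Taking the first $i$ eigenfunctions in \eqref{eq:fan}, we see that $S_i$ is Lipschitz with constant $M^C$, and that $\delta_a^2S_i$ and $\delta_t^2S_i$ are bounded above by $M^C\varepsilon^2$. The integral of either difference over an interval of its own variable telescopes, and is $\OO(M^C\varepsilon^2)$ by the Lipschitz bound. So the negative parts also have small integrals. That is,
\begin{equation}\label{eq:D}
\int_{I_2}\int_{M/2}^{4M}D_\varepsilon\dd a\dd t\leq M^C\varepsilon^2,\qquad
D_\varepsilon:=\sum_{i\leq J}\big(|\delta_a^2S_i|+|\delta_t^2S_i|\big).
\end{equation}

\emph{Step 2: the exceptional set.} Call $(\rho,t)$ \emph{bad for $(M,N)$} if some $a\in[M,2M]$ satisfies
\[
D_\varepsilon(a,t)>\varepsilon^{3/2},\qquad \min_{i\leq J}|E_i(a,t)+\sigma a^2|\leq\varepsilon^2.
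\]
By the Lipschitz bound, every $a'\in[a,a+\varepsilon^2]$ then satisfies
\begin{equation}\label{eq:bad}
D_\varepsilon(a',t)>\tfrac12\varepsilon^{3/2},\qquad \min_{i\leq J}|E_i(a',t)+\sigma a'^2|\leq M^C\varepsilon^2.
\end{equation}
By \eqref{eq:D}, the first condition confines $(a',t)$ to a set of measure at most $M^C\varepsilon^{1/2}$. For given $(a',t)$, the second confines $\rho$ to a set of measure at most $M^C\varepsilon^2$, since $\mathrm d\sigma/\mathrm d\rho>0$ on $I_1$. So the triples $(a',\rho,t)$ obeying \eqref{eq:bad} have measure at most $M^C\varepsilon^{5/2}$. By Fubini's theorem, the bad pairs lie in a set of measure at most $M^C\varepsilon^{1/2}\leq M^{-1}$.

This bound is summable over the powers of $2$, and it also holds with $3N$ in place of $N$. By the Borel--Cantelli lemma, almost every $(\rho,t)$ is bad for neither $(M,N)$ nor $(M,3N)$ once $M$ is large. Fix such a pair. Let $(\ell,\tilde u)=(\ell_j,\tilde u_j)$ be given by Lemma~\ref{lem:quasi} on $\Omega_t$, and choose $M$ with $a_0:=(1+\rho)\ell\in[M,2M]$. For large $j$ we have $\|T_\ell\tilde u\|\leq\varepsilon^6$, so $T_\ell$ has an eigenvalue in $[-\varepsilon^6,\varepsilon^6]$. Therefore
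\begin{equation}\label{eq:good}
D_\varepsilon(a_0,t)\leq\varepsilon^{3/2},\qquad D_{\varepsilon^3}(a_0,t)\leq\varepsilon^{9/2}.
\end{equation}
From now on $e_1,e_2,\dots$ is an ordered orthonormal eigenbasis of $K_{a_0,t}$.

\emph{Step 3: all quasimodes at $\ell$ have nearly the same norms.} We claim that unit vectors $u,u'\in\D$ with $\|T_\ell u\|,\|T_\ell u'\|\leq\varepsilon^{5/2}$ satisfy
\begin{equation}\label{eq:compare}
\big|\|\nabla u\|^2-\|\nabla u'\|^2\big|+\Big|\int_{\partial\Omega_t}|\Delta u|^2-\int_{\partial\Omega_t}|\Delta u'|^2\Big|\leq M^C\varepsilon^{1/2}\leq M^{-1}.
\end{equation}
Let $\Pi$ be the spectral projection of $T_\ell$ for $[-\varepsilon^2,\varepsilon^2]$. Then $\|u-\Pi u\|\leq\varepsilon^{1/2}$, and \eqref{eq:H4} gives $\|u-\Pi u\|_{H^4}\leq M^C\varepsilon^{1/2}$. So it suffices to treat unit vectors $u,u'$ in the range of $\Pi$.

Let $i$ be the least index with $E_i(a_0,t)+\sigma a_0^2\geq-\varepsilon^2$. The systems $(e_1,\dots,e_{i-1},u)$ and $(e_1,\dots,e_{i-1},u')$ are orthonormal, and on each the sum of $q_{a_0,t}$ is at most $S_i(a_0,t)+2\varepsilon^2$. Apply \eqref{eq:fan} to the first with $s=\varepsilon$ and to the second with $s=-\varepsilon$, and add. By \eqref{eq:good},
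\begin{align*}
-\varepsilon^{3/2}&\leq4\varepsilon^2-\varepsilon\big(\|\nabla u\|^2-\|\nabla u'\|^2\big),\\
-\varepsilon^{3/2}&\leq M^C\varepsilon^2+\varepsilon\big(\dot q(u)-\dot q(u')\big).
\end{align*}
We may exchange $u$ and $u'$. On the range of $\Pi$, formula \eqref{eq:had} reads $\dot q(u)=-\int_{\partial\Omega_t}|\Delta u|^2+\OO(M^C\varepsilon^2)$. This proves \eqref{eq:compare}.

\emph{Step 4: an exact eigenvalue.} Choose $i$ such that $F(a)=E_i(a,t)+\sigma a^2$ satisfies $|F(a_0)|\leq\varepsilon^6$. Use the eigenfunctions in the first line of \eqref{eq:fan}, with $s=\pm\varepsilon^3$. The two deficits are nonnegative, and by \eqref{eq:good} their sum is at most $\varepsilon^{9/2}$. The same is true for $S_{i-1}$. Subtracting, we find
\[
F(a_0\pm\varepsilon^3)=\pm\varepsilon^3\big(2\sigma a_0-\|\nabla e_i\|^2\big)+\OO(\varepsilon^{9/2}).
\]
By \eqref{eq:compare}, \eqref{eq:vnorm} and \eqref{eq:quasi}, $\|\nabla e_i\|^2=\|\nabla\tilde u\|^2+o(1)=(1+o(1))\ell$. On the other hand $2\sigma a_0=\frac{2\rho}{1+\rho}\ell$, and $\frac{2\rho}{1+\rho}<1$. Hence $F$ changes sign. We obtain $\lambda$ with $|\lambda-\ell|\leq\varepsilon^3$ and a unit vector $u\in\ker T_\lambda$.

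Since $\|T_\ell u\|\leq M^C\varepsilon^3\leq\varepsilon^{5/2}$, estimate \eqref{eq:compare} applies to $u$ and $\tilde u$. By \eqref{eq:vwf} and \eqref{eq:vnorm}, both $\|v\|^2-\|\tilde v\|^2$ and $\|f\|^2-\|\tilde f\|^2$ are $\OO(\lambda^{-1})$. The assertions now follow from Lemma~\ref{lem:quasi}.
\end{proof}

\subsection{A sharp lower bound for the energy of $v$}

In this part $\n>1$ is arbitrary. We consider any sequence with
\begin{equation}\label{eq:seq}
\lambda\to\infty,\qquad u\in\ker T_\lambda,\qquad\|u\|=1,\qquad\|v\|^2=\OO(h),
\end{equation}
and we suppress its index. We use the semiclassical calculus and the Sobolev spaces $H^s_h$ of \cite{Zw}. Every $L^2$-bounded sequence $\psi_h$ has a subsequence with a semiclassical measure. This is a positive measure whose integral of any compactly supported smooth symbol $g$ is $\lim\ip{\operatorname{Op}_h(g)\psi_h}{\psi_h}$.

Put $B=-h^2\Delta_\Gamma$ and identify covectors with vectors. For $(z,\zeta)\in T^*\Gamma$ with $|\zeta|\leq1$, write $|\zeta|=\cos\varphi$ with $0\leq\varphi\leq\pi/2$. For a function $g(x,\xi)$ that is smooth near $\overline\Omega\times\Sp^{d-1}$ in $\R^d\times\Sp^{d-1}$, set
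\[
[g](z,\zeta)=\frac{g(z,\zeta+\nu\sin\varphi)-g(z,\zeta-\nu\sin\varphi)}{2\sin\varphi},
\]
extended by continuity to $\varphi=0$. The identity below is a transmission analogue of the relation of G\'erard and Leichtnam \cite{GL} for Dirichlet eigenfunctions.

\begin{lem}\label{lem:measure}
Assume \eqref{eq:seq}. Then $f$ is bounded in every $H_h^s(\Gamma)$, and along a subsequence the following hold. The zero extension of $u$ has a semiclassical measure $\mu$, which is a probability measure on $\overline\Omega\times\Sp^{d-1}$. The trace $f$ has a semiclassical measure $\omega$, carried by $\{|\zeta|\leq1\}$ and of total mass $|\omega|=\lim\|f\|^2>0$. For all $g$ as above,
\begin{equation}\label{eq:virial}
\int\xi\cdot\nabla_xg\dd\mu=\frac{\beta^2}2\int[g]\dd\omega.
\end{equation}
\end{lem}

\begin{proof}
Elliptic estimates for the clamped plate and interpolation show that $u$ is bounded in every $H^s_h(\Omega)$. So are $v$ and $w$, and by interpolation $v\to0$ in each of these spaces. The zero extension of $u$ lies in $H^2(\R^d)$ and satisfies $(h^2\Delta+1)u=-\beta^2v\mathbf 1_\Omega\to0$ in $L^2$. This gives the assertion on $\mu$. It also gives $u-\chi_0(hD)u\to0$ in $H^2_h(\R^d)$ whenever $\chi_0\in C_c^\infty(\R^d)$ equals $1$ near $\Sp^{d-1}$.

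Place the origin in $\Omega$. Apply Green's formula to the pairs $(x\cdot\nabla w,w)$ and $(x\cdot\nabla v,v)$, and subtract. The Cauchy data of $x\cdot\nabla u$ are $(0,-\beta^2\lambda(x\cdot\nu)f)$, so we get the Rellich identity
\[
\beta^2\int_\Gamma(x\cdot\nu)|f|^2=2\|w\|^2-2\rho\|v\|^2\to2.
\]
Thus $\|f\|$ is bounded above and away from zero.

Fix $\delta>0$, and a smooth function $\psi$ equal to $0$ on $(-\infty,1+2\delta]$ and to $1$ on $[1+3\delta,\infty)$. Put $U=\chi(y)\psi(B)u\in\D$, where $\chi=1$ near $0$. If the support of $\chi$ is small enough, then $\|h\nabla U\|^2\geq(1+\delta)\|U\|^2$. By \eqref{eq:coer},
\[
\delta^2\|U\|^2\leq\ip{h^4T_\lambda U}{U}=\ip{[h^4T_\lambda,\chi\psi(B)]u}{U}=\OO(h)\|U\|.
\]
So $U=\OO(h)$ in $L^2$, and by interpolation $U=\OO(h^{3/4})$ in every $H_h^s(\Omega)$. Taking a trace costs a factor $h^{-1/2}$, and $h^2\partial_y^2U|_\Gamma=-\beta^2\psi(B)f$. Hence $\psi(B)f\to0$ in every $H_h^s(\Gamma)$. This proves the assertions on $f$ and $\omega$.

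It remains to prove \eqref{eq:virial}. Put $P=-h^2\Delta$. If $g$ is supported over a compact subset of $\Omega$, the identity follows from $\ip{[P,A]w}{w}=0$, where $A$ quantizes an extension of $g$ and has compactly supported kernel in $\Omega\times\Omega$. By a partition of unity we may thus assume that $g$ is supported near $\Gamma$.

Extend $y$ as a signed distance and let $\eta$ be its dual variable, so that $|\xi|^2=\eta^2+|\zeta|_y^2$. Extend $g$ smoothly off $\{|\xi|=1\}$ and split it into its even and odd parts in $\eta$. By Whitney's theorem, a smooth even function of $\eta$ is a smooth function of $\eta^2$. Substituting $\eta^2=1-|\zeta|_y^2$, we obtain $g_0,g_1\in C_c^\infty$ with
\[
g=g_0(y,z,\zeta)+g_1(y,z,\zeta)\eta\qquad\text{on }\{|\xi|=1\}.
\]
At $y=0$ we have $\xi=\zeta-\eta\nu$, so $[g]=-g_1|_{y=0}$.

Let $A=A_0+A_1hD_y$, where $D_y=-\ii\partial_y$ and the $A_i$ are tangential quantizations of the $g_i$. On $\Gamma$ we have $Au=0$ and $h^2\partial_\nu(Au)=-\ii h\beta^2A_1f$. Apply Green's formula to the pairs $(Aw,w)$ and $(Av,v)$, and subtract:
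\[
\Big\langle\frac\ii h[P,A]w,w\Big\rangle-\Big\langle\frac\ii h[P,A]v,v\Big\rangle
=-\ii h\int_\Gamma\partial_\nu(Au)\bar f=-\beta^2\ip{A_1|_{y=0}f}{f}.
\]
The right side tends to $\beta^2\int[g]\dd\omega$. The operator $\frac\ii h[P,A]$ is uniformly bounded from $H_h^2$ to $L^2$. So the left side equals $\ip{\frac\ii h[P,A]\chi_0(hD)u}{u}+o(1)$, and it tends to the $\mu$-integral of the Poisson bracket $\{|\xi|^2,g_0+g_1\eta\}$. The Hamilton field of $|\xi|^2$ is tangent to $\{|\xi|=1\}$, so on this set the bracket equals $2\xi\cdot\nabla_xg$.
\end{proof}

\begin{lem}\label{lem:lower}
Along the subsequence of Lemma~\ref{lem:measure},
\[
\lim_{R\to\infty}\,\liminf_{h\to0}\,2\beta h^{-1}\|v\|^2_{L^2(\N_{Rh})}\geq\int\frac{\mathrm d\omega}{\cos\varphi}.
\]
\end{lem}

\begin{proof}
Take a real function $\Theta(Y,b)\in C_c^\infty([0,R)\times\R)$ with $\Theta(0,b)=0$, and put
\[
Z=(h^2\Delta+\rho)\,\Theta(y/h,B)f.
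\]
This function is supported in $\N_{Rh}$. Since $(h^2\Delta+\rho)v=0$, Green's formula gives
\begin{equation}\label{eq:dual}
\ip vZ=-h\ip{f}{\partial_Y\Theta(0,B)f}.
\end{equation}
The expression for $\Delta$ in the collar gives
\[
Z=\big(\partial_Y^2\Theta+(\rho-b)\Theta\big)(y/h,B)f+\OO_{L^2}(h^{3/2}).
\]
From $\|v\|_{L^2(\N_{Rh})}^2\geq2\re\ip vZ-\|Z\|^2$ we therefore obtain
\begin{equation}\label{eq:I}
\liminf_{h\to0} h^{-1}\|v\|^2_{L^2(\N_{Rh})}\geq\int I_{|\zeta|^2}\big(\Theta(\cdot,|\zeta|^2)\big)\dd\omega,
\end{equation}
where, for real $\theta\in C_c^\infty([0,\infty))$ with $\theta(0)=0$,
\[
I_b(\theta)=-2\theta'(0)-\int_0^\infty\big(\theta''+(\rho-b)\theta\big)^2\dd Y.
\]

Let $\chi$ be a cutoff equal to $1$ near $0$, and let $\alpha=|b-\rho|^{1/2}$. If $\rho<b\leq1$, the choice $\theta=-\chi(Y/R)Ye^{-\alpha Y}/(2\alpha)$ gives $I_b(\theta)\to1/(2\alpha)$ as $R\to\infty$. Here $\alpha\leq\beta\sqrt b$. If $0\leq b\leq\rho$, the choice $\theta=-\tau\chi(Y/R)\sin(\alpha Y)/\alpha$, read as a limit when $\alpha=0$, gives $I_b(\theta)\to2\tau$ for any $\tau>0$.

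Fix $\delta>0$. By the above, each $b\in[0,1]$ admits a $\theta$ with
\[
I_b(\theta)>\frac1{2\beta(\sqrt b+\delta)}.
\]
The same $\theta$ works for nearby $b$. As $I_b$ is concave, a finite partition of unity in $b$ produces one function $\Theta$ that satisfies this inequality for all $b\in[0,1]$. Insert it in \eqref{eq:I} and let $\delta\to0$.
\end{proof}

In the plane we also need the DNA inequality \cite{LR}; see \cite{NP} for another proof. It states that \emph{a closed curve contained in a bounded open convex planar set of perimeter $p$ has length at most $p/(2\pi)$ times its total absolute curvature}. For a polygon, the total absolute curvature is the sum of the turning angles, each taken in $[0,\pi]$.

\begin{lem}\label{lem:dna}
If $d=2$, the measure $\omega$ of Lemma~\ref{lem:measure} satisfies
\[
\int\frac{\varphi}{\sin\varphi}\dd\omega\geq\frac{4\pi}{\beta^2|\Gamma|}.
\]
\end{lem}

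\begin{proof}
We turn the DNA inequality into a test function for \eqref{eq:virial}, using the value-function construction of optimal control. The set $\Omega_\delta$ has perimeter $2\pi R_\delta$, where $R_\delta=|\Gamma|/(2\pi)+\delta$. For $(x,\xi)\in\Omega_\delta\times\Sp^1$ put
\[
g_*(x,\xi)=\sup_\gamma\big(\operatorname{length}(\gamma)-R_\delta\operatorname{turn}(\gamma,\xi)\big).
\]
Here $\gamma$ runs over the polygonal paths in $\Omega_\delta$ that end at $x$. The number $\operatorname{turn}(\gamma,\xi)$ is the sum of the turning angles of $\gamma$ and of the angle between its last edge and $\xi$.

Closing a path by a segment adds at most $2\pi$ to its turning. So the DNA inequality gives $0\leq g_*\leq2\pi R_\delta$. The function $g_*$ is lower semicontinuous, as one sees by moving the last vertex. It is $R_\delta$-Lipschitz in the angle of $\xi$. By appending an edge we get
\[
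g_*(x+s\xi,\xi)\geq g_*(x,\xi)+s\qquad\text{if $s>0$ and $x+s\xi\in\Omega_\delta$}.
\]
The last two properties are preserved by orientation-preserving rigid motions, which act simply transitively on $\R^2\times\Sp^1$. Average $g_*$ over such motions against a smooth probability density supported near the identity. The result $g$ is smooth near $\overline\Omega\times\Sp^1$, is $R_\delta$-Lipschitz in the angle, and satisfies $\xi\cdot\nabla_xg\geq1$.

The two directions $\zeta\pm\nu\sin\varphi$ make the angle $2\varphi$, so $[g]\leq R_\delta\,\varphi/\sin\varphi$. Now \eqref{eq:virial} gives $1\leq\frac12\beta^2R_\delta\int(\varphi/\sin\varphi)\dd\omega$. Let $\delta\to0$.
\end{proof}

\subsection{SLEs in strictly convex domains}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded, smooth, strictly convex domain.
\begin{enumerate}
\item[(i)] If $d=2$, then for almost every constant $\n>1$ the problem \eqref{eq:itp} has real eigenvalues $k_j\to\infty$ and eigenfunctions $(w_j,v_j)$ such that both $(w_j)$ and $(v_j)$ are surface-localized. Moreover, for every $s>0$,
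\begin{equation}\label{eq:profile}
\lim_{j\to\infty}\frac{\|v_j\|^2_{L^2(\N_{s/k_j})}}{\|v_j\|^2}=1-e^{-2s\sqrt{|\n^2-1|}}.
\end{equation}
\item[(ii)] If $d\geq2$, the same conclusions hold on $\Omega_t$ for almost every $(\n,t)\in(1,\infty)\times(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (ii) we write $\Omega$ for $\Omega_t$. Take the sequence of Lemma~\ref{lem:exact} and pass to the subsequence of Lemma~\ref{lem:measure}. In case (i), Lemma~\ref{lem:lower}, \eqref{eq:plane} and Lemma~\ref{lem:dna} give
\[
\int\frac{\mathrm d\omega}{\cos\varphi}\leq\lim2\beta h^{-1}\|v\|^2=\frac{4\pi}{\beta^2|\Gamma|}\leq\int\frac\varphi{\sin\varphi}\dd\omega.
\]
In case (ii), Lemma~\ref{lem:lower} and \eqref{eq:parallel} give
\[
\int\frac{\mathrm d\omega}{\cos\varphi}\leq\lim2\beta h^{-1}\|v\|^2=|\omega|.
\]
But $1/\cos\varphi>\varphi/\sin\varphi>1$ for $0<\varphi\leq\pi/2$. Hence in both cases
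\begin{equation}\label{eq:equal}
\omega\text{ is carried by }\{|\zeta|=1\},\qquad \|v\|^2=\frac h{2\beta}\|f\|^2+o(h).
\end{equation}
In particular $\|(1-B)f\|\to0$, since $f$ is bounded in every $H^s_h(\Gamma)$.

We first treat $v$. Let $\chi(y)$ be a cutoff supported in the collar and equal to $1$ near $0$. Put $\theta(Y)=-Ye^{-\beta Y}/(2\beta)$ and
\[
Z=(h^2\Delta+\rho)\big(\chi(y)\theta(y/h)f\big).
\]
Since $\theta''-\beta^2\theta=e^{-\beta Y}$ and $\rho-B=-\beta^2+(1-B)$, we have
\[
Z=\chi(y)e^{-\beta y/h}f+o_{L^2}(h^{1/2}),\qquad\|Z\|^2=\frac h{2\beta}\|f\|^2+o(h).
\]
As in \eqref{eq:dual}, $\ip vZ=\frac h{2\beta}\|f\|^2$. With \eqref{eq:equal} this yields $\|v-Z\|^2=o(h)$. Because $\lim\|f\|^2>0$, we conclude that
\[
\|v-\chi(y)e^{-\beta y/h}f\|=o(\|v\|).
\]
As $\beta/h=k\sqrt{\n^2-1}$, this proves \eqref{eq:profile}, and hence the localization of $v$.

We turn to $w$. Choose $\Phi$ smooth near $\overline\Omega$, with $\Phi=0$ on $\Gamma$, $\Phi<0$ in $\Omega$ and positive definite Hessian. For instance, smooth the square of the Minkowski functional of $\Omega$ near the origin and subtract $1$. For $g=(\xi\cdot\nabla\Phi)^3$ we have $[g]=|\nabla\Phi|^3\sin^2\varphi$, which vanishes $\omega$-almost everywhere by \eqref{eq:equal}. So \eqref{eq:virial} gives
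\[
\int(\xi\cdot\nabla\Phi)^2\,\nabla^2\Phi(\xi,\xi)\dd\mu=0,
\]
and $\xi\cdot\nabla\Phi=0$ holds $\mu$-almost everywhere. Next take $g=\Phi\,\xi\cdot\nabla\Phi$, for which $[g]=0$. Then \eqref{eq:virial} reduces to $\int\Phi\,\nabla^2\Phi(\xi,\xi)\dd\mu=0$. Thus $\mu$ is carried by $\Gamma\times\Sp^{d-1}$, and $\|u\|_{L^2(\Omega\setminus\N_\epsilon)}\to0$ for every $\epsilon>0$. Since $w=u+v$, $\|u\|=1$ and $\|v\|\to0$, the sequence $w$ is surface-localized.
\end{proof}

\begin{rem}\label{rem:partial}
By Fubini's theorem, for almost every $t>0$ the body $\Omega_t$ has SLEs for almost every $\n$. Such domains are therefore $C^\infty$-dense among the strictly convex ones. For an arbitrary strictly convex $\Omega$ with $d\geq3$ and almost every $\n>1$, Lemmas~\ref{lem:exact}(a), \ref{lem:measure} and \ref{lem:lower} still give a weaker statement: along a sequence of eigenvalues, a fixed positive share of the energy of $v_j$ lies within distance $\OO(1/k_j)$ of $\Gamma$.
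\end{rem}

\begin{thm}\label{thm:small}
Theorems~\ref{thm:rot} and~\ref{thm:main} remain true with the range $\n>1$ replaced by $0<\n<1$. In that case $k_m\sim m/R$ in Theorem~\ref{thm:rot}, and \eqref{eq:profile} holds for $w_j$ in place of $v_j$.
\end{thm}

\begin{proof}
The substitution $(k,\n,w,v)\mapsto(k\n,1/\n,v,w)$ preserves \eqref{eq:itp} and the quantity $k\sqrt{|\n^2-1|}$. The map $\n\mapsto1/\n$ preserves null sets.
\end{proof}

\section{Pseudo surface plasmon modes}

Let an incident wave $u^i$ of wavenumber $k$ be scattered by the medium $(\Omega,\n)$, with scattered field $u^s$. Following \cite[Section 4]{CDHLW}, put $\widehat w=u^i+u^s$ in $\Omega$ and $\widehat w=u^s$ outside. That paper explains how an SLE produces a field $\widehat w$ confined near $\Gamma$, called a pseudo surface plasmon resonant mode. Section 2 supplies the SLEs that this argument needs in convex geometry.

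\begin{thm}
Let $\Omega$ be strictly convex, and let $(\Omega,\n)$ be a medium for which Theorem~\ref{thm:main} or~\ref{thm:small} provides eigenvalues $k_j$ with $(w_j)$ surface-localized. Let $Q$ be a ball containing $\overline\Omega$. Then there are Herglotz incident waves $u^i_j=\int_{\Sp^{d-1}}g_j(\xi)e^{\ii k_jx\cdot\xi}\dd\xi$, with $g_j\in L^2(\Sp^{d-1})$, such that $\|\widehat w_j\|_{L^2(\N_\epsilon)}/\|\widehat w_j\|_{L^2(Q)}\to1$ for every $\epsilon>0$.
\end{thm}

\begin{proof}
Extend $\n$ by $1$. The scattered field is the outgoing solution of
\[
(\Delta+k_j^2\n^2)u^s=-k_j^2(\n^2-1)u^i,
\]
and it depends continuously in $L^2(Q)$ on $u^i|_\Omega\in L^2(\Omega)$ \cite{CK}. For $u^i|_\Omega=v_j$ the solution is $(w_j-v_j)\mathbf 1_\Omega$. Since $\R^d\setminus\overline\Omega$ is connected, Herglotz waves are dense among the $H^1(\Omega)$-solutions of the Helmholtz equation \cite{Weck}. So we can choose $g_j$ with $\|\widehat w_j-w_j\mathbf 1_\Omega\|_{L^2(Q)}\leq\|w_j\|/j$.
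\end{proof}

\section{Concluding remarks}

Surface localization of exact transmission eigenfunctions does not depend on symmetry. For almost all parameters, it follows from the fact that whispering-gallery waves minimize the relative energy of the evanescent component.

Several questions remain open. We do not know whether the exceptional null set of indices in Theorem~\ref{thm:main} is empty, or whether the parameter $t$ can be dropped when $d\geq3$; without it we have only Remark~\ref{rem:partial}. In the absence of symmetry we obtain no rate of decay in the interior, and no density estimate like those of \cite{JLZZ2,JLZZ3}. Finally, the computations in \cite{CDHLW} also involve corners, variable indices and non-convex shapes without rotational symmetry, and our theorems do not cover these.

\begin{thebibliography}{99}
\bibitem{Has} A. Hassell, Ergodic billiards that are not quantum unique ergodic, with an appendix by the author and L. Hillairet, \emph{Ann. of Math.} 171 (2010).
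\end{thebibliography}

\end{document}
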